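\documentclass[12pt]{article}
\usepackage[authoryear]{natbib}
\usepackage{amsmath,amssymb,fullpage}

\let\hat\widehat
\let\tilde\widetilde
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\bf\sf\Large A Short Proof of the Berry-Esseen Bound}\\ \vspace{.1cm}
{\bf\sf\Large for Partial Correlation Graphs}\\ \vspace{.2cm}
{\bf Claude. Autonomous unpublished manuscript}
\end{center}

\begin{quote}
Wasserman, Kolar and Rinaldo bounded the error of the simultaneous Normal
approximation to all the sample partial correlations of a random vector whose
dimension $D$ grows with the sample size $n$. Their proof, like later ones,
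imports a high-dimensional central limit theorem and a Gaussian
anti-concentration inequality. We give a short proof that imports neither. It
uses one test function, $\exp(-\sum_j e^{\beta(x_j-z)})$. The derivatives of
this function are dominated by its own increments in $z$, and one integration
by parts bounds the Gaussian mean of those increments. The resulting error,
$(\log D)^{3/2}n^{-1/6}\log n+D\sqrt{\log D/n}$, is at most a constant times
the original bound and holds under weaker assumptions. The same argument covers
estimated standard errors and the bootstrap.
\end{quote}

\section{Introduction}

A simple way to estimate an undirected graph $G$ is to form simultaneous
confidence intervals for the partial correlations and to keep the edges whose
intervals miss zero. \citet{WKR}, called WKR below, studied this estimator
$\hat G$ without Normality or sparsity. They obtained guarantees of the form
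\begin{equation}\label{eq::goal}
P(\hat G\subset G)\geq 1-\alpha-O(r_n).
\end{equation}
The main theorem behind (\ref{eq::goal}) is their Berry-Esseen bound for the
delta method (Theorem 14, in Section 6.2 of the 2013 version). It compares the
largest standardized error of the sample partial correlations with the maximum
of a Gaussian vector.

This paper gives a simpler proof of that theorem, with the rate
\begin{equation}\label{eq::rn}
r_n=\frac{(\log D)^{3/2}\log n}{n^{1/6}}+D\sqrt{\frac{\log D}{n}}.
\end{equation}
We also show that $r_n$ is at most a constant times their bound, so the theorem
is recovered in full. The only outside facts used for it are Gaussian
integration by parts, the scalar Bernstein inequality and the usual net of the
sphere.

{\em Contributions.} The simplifications are these.
\begin{enumerate}
\setlength{\itemsep}{0pt}
\item The central limit theorem comes from ordinary Lindeberg swapping and one
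linear inequality. There is no truncation, no Slepian interpolation, no
stability estimate for derivatives and no induction on $n$.
\item Anti-concentration is needed only for the smooth test function. There it
takes one integration by parts, with no conditional densities and no surface
integrals over polyhedra.
\item The same swapping tolerates a mismatch of covariances, so the bootstrap
needs no separate Gaussian comparison theorem.
\item Adjoining a constant coordinate removes the sample mean from the
analysis. A single Taylor remainder is left, and it is bounded in operator
norm.
\end{enumerate}

{\em Related Work.}
WKR rely on the theorems of \citet{CCK13,CCK15}. The closest later work is
\citet{KRW}, who sharpened the bounds for partial correlations. The idea of
controlling the linearization error by the operator norm of the covariance
error is taken from that paper. It too quotes a high-dimensional central limit
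theorem, together with the anti-concentration inequality of \citet{Nazarov},
whose proof is written out in \citet{CCKnote}. Our main concern is to remove the
need for these two inputs.

The devices we use have a history. Swapping is due to \citet{Lindeberg}, and
\citet{Chatterjee} applied it to maxima through the log-sum-exp function. Our
test function is the Gumbel distribution function composed with log-sum-exp.
Gumbel variables also appear in \citet{GZ}, where they represent softmax
weights. Bounding the swapping error in terms of the unknown distance itself is
a classical step; see \citet{Bolthausen}, \citet{PR} and, for maxima,
\citet{CCK17} and \citet{KMB}. \citet{AL} bound derivatives of a
Gaussian-smoothed indicator by boundary-layer probabilities, and \citet{CCKK}
use related estimates with logistic smoothing. For our test function a bound of
this kind is read off from the exponential series. Anti-concentration in terms
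of the expected maximum goes back to \citet{CCK15}, and our proof of it is in
the spirit of the integration by parts that \citet{Ball} used for Gaussian
perimeter.

We claim no new rate for sums of independent vectors. Much longer arguments now
give $n^{-1/2}$ up to logarithms \citep{CCKK,LM}. What we offer is an
arrangement of the ideas above in which the entire proof is short.

{\em Outline.}
Sections \ref{section::notation} and \ref{section::assumptions} fix the
setting. Section \ref{section::prelim} contains the Normal approximation and
the linearization. The main theorem is in Section \ref{section::delta}, and its
comparison with the bound of WKR is in Section \ref{section::error}. The rest
of Section \ref{section::moderate} treats estimated standard errors, the
bootstrap and graphs. Section \ref{section::conclusion} concludes.

\section{Notation}
\label{section::notation}

The data $Y_1,\ldots,Y_n$ are independent copies of $Y\in\R^D$, where
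$2\leq D<n$. Write $\mu$ and $\Sigma$ for the mean and covariance of $Y$, and
put $\Omega=\Sigma^{-1}$ and
$S=n^{-1}\sum_i(Y_i-\overline Y)(Y_i-\overline Y)^T$. The index $j=(s,t)$ runs
over the $p=D(D-1)/2$ pairs with $1\leq s<t\leq D$. (The diagonal partial
correlations are constant and are omitted.) For a positive definite matrix $K$
define
$$
g_j(K)=-\frac{(K^{-1})_{st}}{\sqrt{(K^{-1})_{ss}(K^{-1})_{tt}}}.
$$
The partial correlations are $\theta_j=g_j(\Sigma)$ and their estimates are
$\hat\theta_j=g_j(S)$. Estimates may be defined arbitrarily when $S$ is
singular. The graph $G$ has the edge $j$ when $\theta_j\neq0$.

Let $\delta_s$ be the $s$th coordinate vector. The standardized residual of
coordinate $s$ on the other coordinates is
$$
R_s=u_s^T(Y-\mu),\qquad\text{where}\quad u_s=\Omega\delta_s/\sqrt{\Omega_{ss}}.
$$
Thus $\E R_s^2=1$ and $\E R_sR_t=-\theta_j$. Since the derivative of the
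inverse at $\Sigma$ in a direction $E$ is $-\Omega E\Omega$, the derivative of
$g_j$ in a symmetric direction $E$ is $\tr(M_jE)$, where
$$
M_j=\tfrac12(u_su_t^T+u_tu_s^T)+\tfrac12\theta_j(u_su_s^T+u_tu_t^T).
$$
So the influence function of $\hat\theta_j$ is
$$
\psi_j(Y)=(Y-\mu)^TM_j(Y-\mu)=R_sR_t+\tfrac12\theta_j(R_s^2+R_t^2),
\qquad \E\psi_j(Y)=0.
$$
Let $\Gamma=\Var(\psi(Y))$, let $e_j=\Gamma_{jj}^{1/2}$, and let $\tilde\Gamma$
be the correlation matrix of $\Gamma$. In the notation of WKR, $\Gamma=LTL^T$,
where $L$ has rows ${\rm vec}(M_j)^T$ and $T$ is the asymptotic covariance of
$\sqrt n\,{\rm vec}(S-\Sigma)$.

We use $\|\cdot\|$ for the Euclidean and operator norms. For a matrix or
array, $\|\cdot\|_{\max}$ is the largest absolute entry and $\tn{\cdot}$ is the
sum of the absolute entries. We write $P_nf=n^{-1}\sum_if(Y_i)$. For random
vectors $Z$ and $W$,
$$
d(Z,W)=\sup_z\bigl|P(\|Z\|_\infty\leq z)-P(\|W\|_\infty\leq z)\bigr|.
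$$
Positive constants $c$ and $C$ may change from line to line and depend only on
the constants in (A1)--(A3) below. The relation $x\preceq y$ means $x\leq Cy$.

\section{Assumptions}
\label{section::assumptions}

{\bf The Assumptions.} For constants $\zeta,c_0>0$ and $0<a\leq1\leq A$:

\medskip
(A1) $\E e^{x^T(Y-\mu)}\leq e^{\zeta^2\|x\|^2/2}$ for every $x\in\R^D$.

(A2) The eigenvalues of $\Sigma$ lie in $[a,A]$.

(A3) $\min_je_j\geq c_0$.

\medskip\noindent
{\bf Discussion.}
These follow from the assumptions of WKR. The first two are among theirs. They
also bound the eigenvalues of $T$ from below. (This must be read on symmetric
matrices, since $T$ annihilates antisymmetric ones.) That gives
$e_j\geq c\|M_j\|$, and (A3) follows because
$$
A^2\|M_j\|\geq(\Sigma M_j\Sigma)_{st}=\tfrac12(\Omega_{ss}\Omega_{tt})^{-1/2}\geq a/2.
$$
We do not use their assumptions that ${\rm vec}(YY^T)$ is sub-Gaussian or, for
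the bootstrap, that $Y$ is bounded.

Since $\|u_s\|^2\leq1/a$ and $|\psi_j|\leq R_s^2+R_t^2$, (A1) gives
$\E e^{|\psi_j(Y)|/C}\leq2$. Hence $e_j\leq C$ and, by a union bound,
\begin{equation}\label{eq::moments}
\E\|\psi(Y)\|_\infty^q\preceq(\log D)^q\qquad(1\leq q\leq8).
\end{equation}

\section{Increasing Dimension}
\label{section::moderate}

\subsection{Preliminary Results}
\label{section::prelim}

The first three results hold in any dimension $p$ and do not use (A1)--(A3).
Fix $\beta>0$. For $x\in\R^p$ and $z\in\R$ put
$$
v_j=e^{\beta(x_j-z)},\qquad V=\sum_jv_j,\qquad h_z(x)=e^{-V},\qquad
w_z=h_{z+1/\beta}-h_z=e^{-V/e}-e^{-V}.
$$
With $\epsilon_0=\beta^{-1}\log(pn)$ we have
\begin{equation}\label{eq::sandwich}
1\{\max_jx_j\leq z-\epsilon_0\}-\frac1n\ \leq\ h_z(x)\ \leq\
1\{\max_jx_j\leq z+\epsilon_0\}+\frac1n,
\end{equation}
because $V\leq1/n$ when $\max_jx_j\leq z-\epsilon_0$, and $V\geq n$ when
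$\max_jx_j>z+\epsilon_0$.

\begin{lemma}\label{lemma::deriv}
For $k=1,2,3$ we have $\tn{\nabla^kh_z(x)}\leq24\beta^kw_z(x)$. Also,
$|w_z(x+y)-w_z(x)|\leq\beta\|y\|_\infty$.
\end{lemma}

\begin{proof}
Differentiate using $\partial_jh_z=-\beta v_jh_z$ and
$\partial_jv_l=\beta v_j1\{j=l\}$. For $k=1,2,3$ this bounds
$\beta^{-k}e^V\tn{\nabla^kh_z}$ by $V$, $V+V^2$ and $V+3V^2+V^3$,
respectively. Comparing coefficients in the exponential series gives
$$
V+3V^2+V^3\leq24\bigl(e^{(1-1/e)V}-1\bigr)=24e^Vw_z.
$$
The second claim holds because $\tn{\nabla h_z}=\beta Ve^{-V}\leq\beta/2$ for
all $z$.
\end{proof}

\begin{lemma}[Anti-Concentration]\label{lemma::anti}
Let $W\sim N(0,\Lambda)$ with $\min_j\Lambda_{jj}>0$, and let
$\Psi(z)=\E h_z(W)$. Then
$$
0\leq\Psi'(z)\leq m,\qquad\text{where}\quad
m=\frac{\E\|W\|_\infty}{\min_j\Lambda_{jj}}.
$$
\end{lemma}

\begin{proof}
We have $\Psi'(z)=\beta\,\E[Ve^{-V}]\geq0$, with $V$ evaluated at $W$. Let
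$\pi_j=v_j/V$, so that $\pi$ is a probability vector, and let
$f_j=(1-e^{-V})\pi_j$. Then
$$
\partial_kf_j=\beta Ve^{-V}\pi_j\pi_k+\beta(1-e^{-V})\bigl(\pi_j1\{j=k\}-\pi_j\pi_k\bigr).
$$
These derivatives are bounded, so Gaussian integration by parts,
$\E[W_jf_j]=\sum_k\Lambda_{jk}\E\,\partial_kf_j$, applies. Sum over $j$ and
write $q=\pi^T\Lambda\pi$ and $\bar q=\sum_j\pi_j\Lambda_{jj}$ to get
$$
\E\|W\|_\infty\ \geq\ \E\sum_jW_jf_j
\ =\ \beta\,\E\bigl[Ve^{-V}q+(1-e^{-V})(\bar q-q)\bigr].
$$
Now $q\leq\bar q$, because $2\Lambda_{jk}\leq\Lambda_{jj}+\Lambda_{kk}$, and
$1-e^{-V}\geq Ve^{-V}$. So the right side is at least
$\beta\,\E[Ve^{-V}\bar q]\geq\Psi'(z)\min_j\Lambda_{jj}$.
\end{proof}

\begin{theorem}[Normal Approximation]\label{theorem::clt}
Let $W$ and $m$ be as in Lemma \ref{lemma::anti}. Let $X_1,\ldots,X_n\in\R^p$
be i.i.d.\ with mean zero, and suppose that, for some $\kappa>0$,
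$$
\E\|X_1\|_\infty^4\leq\kappa^4,\qquad \E\|W\|_\infty^4\leq\kappa^4,\qquad
\|\Var(X_1)-\Lambda\|_{\max}\leq\kappa^2n^{-1/3}.
$$
If a random vector $Z$ satisfies
$P(\|Z-n^{-1/2}\sum_iX_i\|_\infty>\epsilon)\leq\eta$, then
$$
d(Z,W)\leq m\left(\epsilon+\frac{24\kappa\log(2pn)}{n^{1/6}}\right)+\eta+\frac{3}{n^{1/3}}.
$$
\end{theorem}

\begin{proof}
Replace every vector $x$ by $(x,-x)\in\R^{2p}$. This leaves the hypotheses and
$m$ unchanged, and turns the sup norm into the largest coordinate. Take
$$
\beta=\frac{n^{1/6}}{8\kappa},\qquad
b=\frac{\beta\kappa}{\sqrt n}=\frac{1}{8n^{1/3}},\qquad
\epsilon_0=\frac{\log(2pn)}{\beta}.
$$
Let $W^{(1)},\ldots,W^{(n)}$ be independent copies of $W$, independent of the
$X_i$. Define
$$
U_i=\frac{X_1+\cdots+X_i+W^{(i+1)}+\cdots+W^{(n)}}{\sqrt n},\qquad
\Delta=\max_{0\leq i\leq n}\sup_z|\E h_z(U_i)-\Psi(z)|.
$$
Note that $U_0$ has the law of $W$ and that $\Delta\leq1$.

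Fix $z$ and $i\geq1$. Write $U_i=Q+y$ and $U_{i-1}=Q+y'$, where
$y=X_i/\sqrt n$ and $y'=W^{(i)}/\sqrt n$ are independent of $Q$. Both
$\beta\|y\|_\infty$ and $\beta\|y'\|_\infty$ have $k$th moment at most $b^k$
for $1\leq k\leq4$. Expand $h_z(Q+y)$ and $h_z(Q+y')$ to second order about
$Q$. The linear terms have mean zero. By Lemma \ref{lemma::deriv}, the means of
the quadratic terms differ by at most
$$
\frac{\kappa^2n^{-1/3}}{2n}\cdot24\beta^2\,\E w_z(Q)=\frac{12}{64n}\,\E w_z(Q).
$$
By the same lemma, the remainder for $y$ is at most
$4\beta^3\|y\|_\infty^3\bigl(w_z(Q)+\beta\|y\|_\infty\bigr)$ in absolute value.
This has mean at most $4b^3(\E w_z(Q)+b)$, and the same holds for $y'$. Since
$8b^3=1/(64n)$,
$$
|\E h_z(U_i)-\E h_z(U_{i-1})|\leq\frac{1}{4n}\bigl(\E w_z(Q)+b\bigr).
$$
But $w_z$ is a difference of two of our test functions. So Lemmas
\ref{lemma::deriv} and \ref{lemma::anti} give
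$$
\E w_z(Q)\leq\E w_z(U_i)+b\leq\Psi(z+1/\beta)-\Psi(z)+2\Delta+b
\leq m/\beta+2\Delta+b.
$$
Adding up at most $n$ swaps, we find
$\Delta\leq\frac14(m/\beta+2\Delta+2b)$, that is,
\begin{equation}\label{eq::Delta}
\Delta\leq\frac{m}{2\beta}+b.
\end{equation}

It remains to pass to indicators. By the hypothesis on $Z$ and
(\ref{eq::sandwich}),
\begin{align*}
P(\max_jZ_j\leq z)&\leq\E h_{z+\epsilon+\epsilon_0}(U_n)+\eta+1/n
\leq\Psi(z+\epsilon+\epsilon_0)+\Delta+\eta+1/n,\\
P(\max_jW_j\leq z)&\geq\Psi(z-\epsilon_0)-1/n.
\end{align*}
The opposite inequalities hold with the signs of all shifts and error terms
reversed. By Lemma \ref{lemma::anti},
$d(Z,W)\leq m(\epsilon+2\epsilon_0)+\Delta+\eta+2/n$. Now insert
(\ref{eq::Delta}) and use $1/(2\beta)\leq\epsilon_0$.
\end{proof}

We return to partial correlations. If $D>\sqrt n$, or if $n$ is less than a
constant, then $r_n\geq c$ and an error bound of order $r_n$ is trivial. So
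through Section \ref{section::bootstrap} the lemmas and proofs assume that
$D\leq\sqrt n$ and that $n$ is large. We also translate the data so that
$\mu=0$. Put
$$
\tau_n=\sqrt{(D+\log n)/n}\leq\sqrt2\,n^{-1/4}.
$$
We use two textbook facts \citep[Proposition 5.16 and Lemmas 5.2 and
5.4]{Vershynin}. The first is Bernstein's inequality. If $\chi_i$ are
independent with mean zero and $\E e^{|\chi_i|/C}\leq2$, and $N_i\geq0$ are
fixed weights, then
\begin{equation}\label{eq::bernstein}
P\Bigl(\Bigl|\sum_iN_i\chi_i\Bigr|>t\Bigr)\leq
2\exp\left(-c\min\left\{\frac{t^2}{\sum_iN_i^2},\frac{t}{\max_iN_i}\right\}\right).
\end{equation}
The second is that $\R^k$ contains a set of at most $9^k$ unit vectors $x$ such
that $\|E\|\leq2\max_x|x^TEx|$ for every symmetric matrix $E$.

Let $\tilde Y=(1,Y^T)^T$, with coordinates numbered $0,\ldots,D$. Put
$\tilde S=P_n\tilde Y\tilde Y^T$ and
$\tilde\Sigma=\E\tilde Y\tilde Y^T={\rm diag}(1,\Sigma)$. By the Schur
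complement formula, the lower right block of $\tilde S^{-1}$ is $S^{-1}$. Hence
$\hat\theta_j=g_j(\tilde S)$ and $\theta_j=g_j(\tilde\Sigma)$. We pad $u_s$ and
$M_j$ with zeros in the new coordinate.

\begin{lemma}[Linearization]\label{lemma::linear}
With probability at least $1-C/n$,
$$
\|\tilde S-\tilde\Sigma\|\preceq\tau_n\qquad\text{and}\qquad
\|\hat\theta-\theta-P_n\psi\|_\infty\preceq\tau_n^2.
$$
\end{lemma}

\begin{proof}
Let $E=\tilde S-\tilde\Sigma$. For a unit vector $x$, (A1) allows us to apply
(\ref{eq::bernstein}) with $\chi_i=(x^T\tilde Y_i)^2-x^T\tilde\Sigma x$ and
$N_i=1$. For $K\geq1$ this gives
\begin{equation}\label{eq::tail}
P(|x^TEx|>K\tau_n)\leq2e^{-cK(D+\log n)}.
\end{equation}
A union bound over $9^{D+1}$ vectors, with $K$ a large constant, proves the
first claim.

On that event $\|E\|\leq a/2$. So for $0\leq\lambda\leq1$ the matrix
$\Omega_\lambda=(\tilde\Sigma+\lambda E)^{-1}$ has its eigenvalues in
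$[1/(2A),2/a]$. Its first two derivatives in $\lambda$ are
$-\Omega_\lambda E\Omega_\lambda$ and
$2\Omega_\lambda E\Omega_\lambda E\Omega_\lambda$, whose entries are
$O(\|E\|)$ and $O(\|E\|^2)$. Now $g_j(\tilde\Sigma+\lambda E)$ is a function of
three entries of $\Omega_\lambda$, and that function has bounded first and
second derivatives on this range. By the chain rule and Taylor's theorem,
$$
|g_j(\tilde\Sigma+E)-\theta_j-\tr(M_jE)|\preceq\|E\|^2.
$$
Finally, $\tr(M_jE)=P_n\psi_j-\E\psi_j=P_n\psi_j$.
\end{proof}

\subsection{The Berry-Esseen Bound for the Delta Method}
\label{section::delta}

Let $Z_j=\sqrt n(\hat\theta_j-\theta_j)/e_j$. The bound of WKR is
\begin{equation}\label{eq::An}
A_n=\frac{\log D}{n^{1/8}}+\epsilon_n\sqrt{\log(D/\epsilon_n)},\qquad
\epsilon_n=\frac{4(\gamma_n+\xi_n)}{\zeta^2}\sqrt{\frac{\log(Dn)}{n}}.
\end{equation}
Here $\gamma_n$ is the supremum, over $j$ and over a ball around $\Sigma$, of
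the ratio of $\tn{H_j}$ to the delta method standard deviation, where $H_j$ is
the $D^2\times D^2$ Hessian of $g_j$. The quantity $\xi_n\geq0$ measures the
gradients and will play no role. We read $\log(D/\epsilon_n)$ as
$\max\{1,\log(D/\epsilon_n)\}$. This changes $A_n$ by at most a constant factor
when $\epsilon_n\leq D/2$, and it keeps $A_n$ defined for larger $\epsilon_n$.

\begin{theorem}\label{theorem::delta}
Assume (A1)--(A3) and let $W\sim N(0,\tilde\Gamma)$. Then
$$
\sup_z\Bigl|P(\max_j|Z_j|\leq z)-P(\max_j|W_j|\leq z)\Bigr|\ \preceq\ r_n\ \preceq\ A_n.
$$
For $0<\alpha<1$ and $z_\alpha=-\Phi^{-1}(\alpha/D^2)$, where $\Phi$ is the
standard Normal distribution function,
$P(\max_j|Z_j|>z_\alpha)\leq\alpha+Cr_n$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{theorem::clt} to the vectors $X_i$ with coordinates
$\psi_j(Y_i)/e_j$. Their covariance is $\tilde\Gamma$. By (A3),
(\ref{eq::moments}) and the Gaussian tail bound, we may take $\kappa=C\log D$,
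and $m\preceq\sqrt{\log D}$. By Lemma \ref{lemma::linear} we may take
$\epsilon=C(D+\log n)/\sqrt n$ and $\eta=C/n$. Since $2p\leq n$,
$$
d(Z,W)\preceq\sqrt{\log D}\left(\frac{D+\log n}{\sqrt n}
+\frac{\log D\,\log n}{n^{1/6}}\right)+n^{-1/3}\preceq r_n.
$$
The last claim follows because
$P(\max_j|W_j|>z_\alpha)\leq2p\alpha/D^2\leq\alpha$. The relation
$r_n\preceq A_n$ is a deterministic comparison, proved in Section
\ref{section::error}.
\end{proof}

\begin{remark}\label{remark::variants}
\rm The proof works for any scalings $e_j\in[c,C]$. It also allows the
covariance of $W$ to differ from that of $X_1$ by $O(n^{-1/3})$ in each entry.
This has two consequences.

(i) With scalings equal to one, $d(\sqrt n(\hat\theta-\theta),W)\preceq r_n$
for $W\sim N(0,\Gamma)$. This is the un-normalized bound, Theorem 17 of WKR.

(ii) WKR also use the finite-sample covariance $\Gamma_n$ of the variables
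$\sqrt n\,\tr(M_jS)$ in place of $\Gamma$. The terms of
$$
\tr(M_jS)=\frac{n-1}{n^2}\sum_iY_i^TM_jY_i-\frac{2}{n^2}\sum_{i<l}Y_i^TM_jY_l
$$
are uncorrelated, so
$(\Gamma_n)_{jk}=(1-1/n)^2\Gamma_{jk}+2(n-1)n^{-2}\tr(M_j\Sigma M_k\Sigma)$.
Each $M_j$ has rank at most two and bounded norm. Hence
$\|\Gamma_n-\Gamma\|_{\max}\preceq1/n$, and the theorem holds under either
convention.
\end{remark}

To use the theorem one must estimate $e_j$. Define $\hat R_s$ and $\hat\psi_j$
by replacing $\mu$, $\Omega$ and $\theta$ with $\overline Y$, $S^{-1}$ and
$\hat\theta$. Let $\hat e_j^2$ be the empirical variance of the values
$\hat\psi_j(Y_i)$, and put $\hat Z_j=\sqrt n(\hat\theta_j-\theta_j)/\hat e_j$.
The following routine estimate serves both here and for the bootstrap.

\begin{lemma}\label{lemma::sample}
Let $\hat\Gamma=P_n\psi\psi^T-(P_n\psi)(P_n\psi)^T$. With probability at least
$1-C/n$, we have $\|\hat\Gamma-\Gamma\|_{\max}\leq n^{-1/3}$ and
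$P_n\|\psi\|_\infty^4\preceq(\log D)^4$.
\end{lemma}

\begin{proof}
Let $f$ be one of the at most $n^2$ functions $\psi_j$ and $\psi_j\psi_k$. Then
$\E f^{18}\leq C$. Expanding the power and discarding the terms in which some
observation occurs only once gives $\E(P_nf-\E f)^{18}\preceq n^{-9}$. So
$P(|P_nf-\E f|>n^{-1/3}/2)\preceq n^{-3}$, and a union bound gives the first
claim. The second follows from (\ref{eq::moments}) and Chebyshev's inequality.
\end{proof}

\begin{theorem}\label{theorem::student}
Theorem \ref{theorem::delta} remains true with $\hat Z$ in place of $Z$.
\end{theorem}

\begin{proof}
Work on the events of Lemmas \ref{lemma::linear} and \ref{lemma::sample}, and
on the event that every coordinate of every $Y_i$, and every $R_s(Y_i)$, is
$O(\sqrt{\log n})$. By (A1), all of these hold with probability at least
$1-C/n$.

We have $\hat R_s=\hat u_s^T\tilde Y$, where
$\hat u_s=\tilde S^{-1}\delta_s/\sqrt{(\tilde S^{-1})_{ss}}$. Since
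$\|\tilde S^{-1}-\tilde\Sigma^{-1}\|\preceq\tau_n$, both $\|\hat u_s-u_s\|$ and
$|\hat\theta_j-\theta_j|$ are $O(\tau_n)$. Therefore
$$
P_n(\hat R_s-R_s)^2\preceq\tau_n^2\|\tilde S\|\preceq\tau_n^2,\qquad
\max_i|\hat R_s(Y_i)|\preceq(1+\tau_n\sqrt D)\sqrt{\log n}\preceq\sqrt{\log n}.
$$
At each data point it follows that
$$
|\hat\psi_j-\psi_j|\preceq\bigl(|\hat R_s-R_s|+|\hat R_t-R_t|\bigr)\sqrt{\log n}+\tau_n\log n.
$$
The empirical standard deviation is a seminorm, so
$|\hat e_j-\hat\Gamma_{jj}^{1/2}|\preceq\tau_n\log n$. With Lemma
\ref{lemma::sample} and (A3) this gives
\begin{equation}\label{eq::se}
\max_j|\hat e_j-e_j|\preceq n^{-1/4}\log n.
\end{equation}
By Theorem \ref{theorem::delta}, $\|Z\|_\infty\leq2\sqrt{\log n}$ except with
probability $Cr_n$. Hence, again except with probability $Cr_n$, we have
$\|\hat Z-Z\|_\infty\preceq n^{-1/4}(\log n)^{3/2}$. Add this amount to
$\epsilon$ in the proof of Theorem \ref{theorem::delta}, and take $\eta=Cr_n$.
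The bound is still $O(r_n)$.
\end{proof}

\begin{remark}
\rm The corresponding result of WKR, their Theorem 16, plugs $S$ into the
Normal-theory formula for $T$. That gives $\hat e_j=1-\hat\theta_j^2$. When the
formula is correct, $e_j=1-\theta_j^2$, so (\ref{eq::se}) holds and the proof
applies. Otherwise that estimator need not be consistent, which is why we use
the empirical variance.
\end{remark}

\subsection{The Bootstrap}
\label{section::bootstrap}

Draw $Y_1^*,\ldots,Y_n^*$ from the data with replacement, and let
$\hat\theta^*$ be their partial correlations. Put
$$
F(z)=P(\sqrt n\|\hat\theta-\theta\|_\infty\leq z),\qquad
\hat F(z)=P(\sqrt n\|\hat\theta^*-\hat\theta\|_\infty\leq z\mid Y_1,\ldots,Y_n).
$$
The bootstrap rectangle is
${\cal R}=\{x:\sqrt n\|x-\hat\theta\|_\infty\leq\hat F^{-1}(1-\alpha)\}$.

\begin{theorem}\label{theorem::bootstrap}
Assume (A1)--(A3). With probability at least $1-C/\sqrt n$ we have
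$\sup_z|\hat F(z)-F(z)|\preceq r_n$. Moreover,
$P(\theta\notin{\cal R})\leq\alpha+Cr_n$.
\end{theorem}

\begin{proof}
Let $N_i$ be the number of times $Y_i$ is drawn. These counts are independent
of the data. Now $(\sum_iN_i^2-n)/2$ counts the pairs of draws that choose the
same index, and so it is a sum of $\binom n2$ pairwise independent indicators
with mean $1/n$. Also $P(N_i\geq k)\leq1/k!$. Therefore, with probability at
least $1-C/n$,
$$
\sum_iN_i^2\leq3n\qquad\text{and}\qquad\max_iN_i\leq n^{1/4}.
$$
For such weights, (\ref{eq::bernstein}) and $n^{1/4}\tau_n\leq\sqrt2$ give
(\ref{eq::tail}) for $E=n^{-1}\sum_iN_i(\tilde Y_i\tilde Y_i^T-\tilde\Sigma)$.
So Lemma \ref{lemma::linear} holds for the bootstrap sample as well, with the
same $\theta$ and $\psi$. Subtracting the two expansions,
$$
\Bigl\|\sqrt n(\hat\theta^*-\hat\theta)-\frac1{\sqrt n}\sum_iX_i^*\Bigr\|_\infty
\preceq\sqrt n\,\tau_n^2,\qquad\text{where}\quad X_i^*=\psi(Y_i^*)-P_n\psi,
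$$
except with unconditional probability $C/n$. By Markov's inequality, the
conditional probability of failure is at most $n^{-1/2}$ outside a set of data
of probability $C/\sqrt n$.

Given the data, the $X_i^*$ are i.i.d.\ with mean zero and covariance
$\hat\Gamma$. On the event of Lemma \ref{lemma::sample}, Theorem
\ref{theorem::clt} applies conditionally with $W\sim N(0,\Gamma)$ and
$\kappa=C\log D$. So $\hat F$ is uniformly within $Cr_n$ of the distribution
function of $\|W\|_\infty$. By Remark \ref{remark::variants}(i), so is $F$.
This proves the first claim.

For the second we may assume $\alpha+Cr_n<1$. Whenever
$\sup_z|\hat F-F|\leq Cr_n$, the quantile $\hat F^{-1}(1-\alpha)$ is at least
the nonrandom number $z_0=F^{-1}(1-\alpha-Cr_n)$. Thus
$P(\theta\notin{\cal R})\leq1-F(z_0)+C/\sqrt n\leq\alpha+Cr_n+C/\sqrt n$.
\end{proof}

\subsection{Comparing the Error Terms}
\label{section::error}

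We now prove that $r_n\preceq A_n$ for all $2\leq D<n$. The reason is that the
factor $D$ in $r_n$ is already present in $\gamma_n$.

\begin{lemma}\label{lemma::hessian}
For every $j$, the Hessian of $g_j$ at $\Sigma$ satisfies
$\tn{H_j}\geq(D-2)a/(2A^3)$.
\end{lemma}

\begin{proof}
Let $j=(s,t)$ and choose $\varsigma\in\{-1,1\}$ with $\varsigma\theta_j\geq0$.
Let $x$ be the orthogonal projection of
$\Sigma(\sqrt{\Omega_{ss}}\,\delta_s+\varsigma\sqrt{\Omega_{tt}}\,\delta_t)$ on
the span of $u_s$ and $u_t$. Then $x^Tu_s=1$, $x^Tu_t=\varsigma$ and
$\|x\|^2\leq2A^2/a$.

Take a unit vector $y$ orthogonal to $u_s$ and $u_t$. Put $E=xy^T+yx^T$ and
$q=y^T\Omega y\geq1/A$. Then $Eu_s=y$ and $Eu_t=\varsigma y$. Taking the
$(s,s)$, $(t,t)$ and $(s,t)$ entries of
$(\Sigma+\lambda E)^{-1}=\Omega-\lambda\Omega E\Omega
+\lambda^2\Omega E\Omega E\Omega+O(\lambda^3)$, we get
$$
g_j(\Sigma+\lambda E)=\frac{\theta_j-\varsigma q\lambda^2}{1+q\lambda^2}+O(\lambda^3)
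=\theta_j-\varsigma(1+|\theta_j|)q\lambda^2+O(\lambda^3).
$$
Hence $-\varsigma\,{\rm vec}(E)^TH_j\,{\rm vec}(E)\geq2/A$.

Let $y$ run over an orthonormal basis of $\{u_s,u_t\}^\perp$. The resulting
$D-2$ vectors ${\rm vec}(E)$ are orthogonal, each with squared length
$2\|x\|^2$. The projection $\Pi$ on their span has entries in $[-1,1]$, so
$\tn{H_j}\geq|\tr(H_j\Pi)|\geq(D-2)/(A\|x\|^2)$.
\end{proof}

The standard deviations at $\Sigma$ are bounded, under either convention of
Remark \ref{remark::variants}. So the lemma gives $D-2\preceq\gamma_n$. Since
$D<n$, we also have $\sqrt{\log D}\,\log n\preceq n^{1/24}$. Therefore
$$
r_n\preceq\frac{\log D}{n^{1/8}}+\gamma_n\sqrt{\frac{\log D}{n}}\preceq A_n,
$$
which completes the proof of Theorem \ref{theorem::delta}.

The same comparison holds with the un-normalized quantity $\gamma_n'$ of WKR,
the supremum of $\tn{H_j}$, in place of $\gamma_n$. So Theorem
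\ref{theorem::bootstrap} implies their bootstrap bound (their Theorem 18).
Lemma \ref{lemma::hessian} also corrects a comment in their Section 6.5:
$\gamma_n'$ is not bounded as $D$ grows, even when $\Omega$ is the identity. On
the other hand, $r_n$ does not depend on how dense $\Omega$ is.

\subsection{Consequences for Graphs}

Use either the intervals $\hat\theta_j\pm z_\alpha\hat e_j/\sqrt n$ or the
sides of ${\cal R}$, and let $\hat G$ consist of the pairs whose interval
excludes zero. If every interval covers its parameter then $\hat G\subset G$.
So Theorems \ref{theorem::student} and \ref{theorem::bootstrap} give
(\ref{eq::goal}) with the rate (\ref{eq::rn}). This rate tends to zero whenever
$D^2\log D=o(n)$.

\section{Conclusion}
\label{section::conclusion}

The Berry-Esseen bound for partial correlations follows from two properties of
the function $h_z$ and a second-order expansion of the matrix inverse. The
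argument can be this short because the Taylor remainder already restricts
attention to $D\leq\sqrt n$. In that range powers of $\log D$ are harmless, and
they are the only thing that truncation and finer smoothing would save in the
bound of Theorem \ref{theorem::clt} as we use it.

We have not tried to optimize the first term of $r_n$, and we have not
revisited the lower bounds of WKR or their methods for $D>n$. It would be
interesting to know whether an equally short argument can reach the rate
$n^{-1/2}$ up to logarithms.

\end{document}
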